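\documentclass[reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bm}{{\mathbf m}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bJ}{{\mathbf J}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\bY}{{\mathbf Y}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\T}{{\mathbb T^3}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cu}{\operatorname{curl}}
\newcommand{\dif}{{\rm d}}
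\newcommand{\p}{\partial}
\newcommand{\wk}{\rightharpoonup}

\begin{document}

\title[Global weak solutions of the electromagnetic fluid system]
{Global weak solutions of the three-dimensional electromagnetic fluid system for a radiating gas and their magnetohydrodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the full compressible Navier--Stokes equations on the three-dimensional torus, coupled through Ohm's law to the Maxwell equations with displacement current. The pressure has a cold part $\rho^\gamma$ with $\gamma>3$, the viscosity and the heat conductivity have their radiative growth, and the resistivity grows like a positive power of the temperature. For every dielectric constant and all initial data of finite energy and entropy, vacuum included, we construct a global weak solution which conserves the total energy. As the dielectric constant tends to zero, a subsequence of these solutions converges to a global weak solution of the full compressible magnetohydrodynamic equations. The compactness of the electromagnetic field, which the energy estimate does not give, is obtained from the temperature equation.
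\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{S1}

A conducting gas interacts with the electromagnetic field through the Lorentz force, Joule heating and Ohm's law. If the electric charge density is neglected, its motion is described by the electromagnetic fluid system (see \cite{KS1,JL})
\begin{align}
&\p_t\rho+\dv(\rho\bu)=0,\label{e1}\\
&\p_t(\rho\bu)+\dv(\rho\bu\otimes\bu)+\nabla P=\dv\Psi+\bJ\times\bH,\label{e2}\\
&\p_t(\rho e)+\dv(\rho e\bu)+P\dv\bu=\dv(\kappa\nabla\theta)+\Psi:\nabla\bu+\sigma^{-1}|\bJ|^2,\label{e3}\\
&\epsilon\p_t\bE-\cu\bH+\bJ=0,\qquad \bJ=\sigma(\bE+\bu\times\bH),\label{e4}\\
&\p_t\bH+\cu\bE=0,\qquad\dv\bH=0.\label{e5}
\end{align}
Here $\rho$, $\bu$, $\theta$ are the density, velocity and temperature, $\bE$ and $\bH$ are the electric and magnetic fields, and $\bJ$ is the current. The pressure $P$ and the internal energy $e$ are functions of $(\rho,\theta)$, and
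\[
\Psi=2\mu\D(\bu)+\lambda\dv\bu\;\mathbf I_3,\qquad \D(\bu)=(\nabla\bu+\nabla\bu^\top)/2 .
\]
The coefficients $\mu,\lambda$ are the viscosities, $\kappa$ and $\sigma$ are the heat and electric conductivities, and $\epsilon>0$ is the dielectric constant. For $\epsilon=0$, equations \eqref{e4}--\eqref{e5} become
\begin{equation}\label{mhd}
\bJ=\cu\bH,\qquad\p_t\bH-\cu(\bu\times\bH)+\cu(\sigma^{-1}\cu\bH)=0,\qquad\dv\bH=0.
\end{equation}
Together with \eqref{e1}--\eqref{e3}, these are the full compressible magnetohydrodynamic equations.

The limit $\epsilon\to0$ was justified by Kawashima and Shizuta \cite{KS1,KS2} in two dimensions and by Jiang and Li \cite{JL0,JL} in three. The theorem of \cite{JL}, which is our starting point, concerns smooth well-prepared data and holds as long as the limit solution is smooth. For general data and times there is a more basic obstacle: the system with $\epsilon>0$ is not known to have global solutions, even weak ones. The natural estimates bound $\bJ$ and $\bH$ in $L^2$ only. Since the Maxwell equations do not regularize, these bounds do not allow one to pass to the limit in $\bJ\times\bH$.

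This difficulty has been studied mostly for incompressible fluids without temperature. Masmoudi \cite{Ma} proved global well-posedness in two dimensions for fields in $H^s$, $s>0$. In three dimensions, global solutions are known for small data \cite{GIM,HIS}, for large velocities and sufficiently small fields \cite{AG}, and for a class of axisymmetric data when $\epsilon$ is small \cite{AHH}. The magnetohydrodynamic limit under energy bounds is studied in \cite{AIM}. The existence of weak solutions for all data of finite energy is stated as an open problem in \cite{GIM,HIS,Y1}. For compressible barotropic fluids, Yu \cite{Y1} recently constructed such solutions in one dimension. He also showed \cite{Y2} that the three-dimensional system \eqref{e4}--\eqref{e5}, with constant $\sigma$ and prescribed velocity, is weakly stable when $\bu$ is bounded in $L^2_tH^s_x$ with $s>3/2$, and that this fails for $s=3/2$. Viscosity gives only $s=1$.

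The purpose of this paper is to construct global weak solutions of \eqref{e1}--\eqref{e5} on $\T=(\R/2\pi\mathbb Z)^3$ for arbitrary data, and to justify the magnetohydrodynamic approximation for them. We consider a perfect gas with a cold pressure and black-body radiation. Its pressure, internal energy and entropy $S$ are given by
\begin{equation}\label{state}
P=\rho^\gamma+\rho\theta+\frac{\theta^4}3,\qquad
\rho e=\frac{\rho^\gamma}{\gamma-1}+\rho\theta+\theta^4,\qquad
\rho S=\rho\log\frac\theta\rho+\frac43\theta^3,
\end{equation}
where the physical constants have been set to one. We assume that $\gamma>3$ and that $\mu,\lambda,\kappa,\sigma$ are smooth functions of $\theta\in[0,\infty)$ satisfying
\begin{equation}\label{coef}
\begin{gathered}
\mu\simeq2\mu+3\lambda\simeq(1+\theta)^4,\qquad\kappa\simeq(1+\theta)^3,\\
C^{-1}(1+\theta)^m\le\sigma^{-1}\le C(1+\theta)^3\quad\text{for some }m\in(0,3].
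\end{gathered}
\end{equation}
Here $a\simeq b$ means $C^{-1}b\le a\le Cb$. The initial data satisfy
\begin{equation}\label{data}
\begin{gathered}
0\le\rho_0\in L^\gamma,\quad\rho_0\not\equiv0,\quad\sqrt{\rho_0}\,\bu_0\in L^2,\quad0<\theta_0\in L^4,\quad\rho_0\log\theta_0\in L^1,\\
\bE_0,\bH_0\in L^2,\quad\dv\bH_0=0.
\end{gathered}
\end{equation}
We write $\cE_0$ for the value on these data of the total energy
\[
\cE=\int\Big(\frac12\rho|\bu|^2+\rho e+\frac\epsilon2|\bE|^2+\frac12|\bH|^2\Big)\dif x .
\]

Let $D_T=(0,T)\times\T$ and $L^aX=L^a(0,T;X(\T))$. As in \cite{DF,FN}, the weak formulation replaces \eqref{e3} by the balances of entropy and total energy. We call $(\rho,\bu,\theta,\bE,\bH)$ a \emph{global weak solution} if the following conditions hold for every $T>0$.
\begin{itemize}
\item[(a)] We have $0\le\rho\in C_w([0,T];L^\gamma)$, $0<\theta\in L^\infty L^4$, and
\[
\sqrt\rho\,\bu,\ \bE,\ \bH\in L^\infty L^2,\qquad\bu,\ \log\theta,\ \theta^{3/2}\in L^2H^1 .
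\]
Moreover $\Psi:\nabla\bu+\sigma^{-1}|\bJ|^2\in L^1(D_T)$.
\item[(b)] Equations \eqref{e1}, \eqref{e2}, \eqref{e4}, \eqref{e5} hold in the sense of distributions, with initial values $\rho_0$, $\rho_0\bu_0$, $\bE_0$, $\bH_0$.
\item[(c)] For all $0\le\varphi\in C_c^\infty([0,T)\times\T)$,
\begin{multline*}
\iint\Big\{\rho S(\p_t\varphi+\bu\cdot\nabla\varphi)-\frac{\kappa\nabla\theta}\theta\cdot\nabla\varphi\Big\}+\int\rho_0S(\rho_0,\theta_0)\varphi(0)\\
+\iint\frac\varphi\theta\Big(\Psi:\nabla\bu+\frac{|\bJ|^2}\sigma+\frac{\kappa|\nabla\theta|^2}\theta\Big)\le0 .
\end{multline*}
\item[(d)] $\cE(t)\le\cE_0$ for almost every $t$.
\end{itemize}
A global weak solution of the magnetohydrodynamic equations is defined in the same way, with $\bE$ omitted and with \eqref{mhd} in place of \eqref{e4}--\eqref{e5}.

Our main results are the following.

\begin{thm}\label{T1}
Assume \eqref{state} with $\gamma>3$, and \eqref{coef}. For every $\epsilon>0$ and all data satisfying \eqref{data}, the system \eqref{e1}--\eqref{e5} has a global weak solution. It satisfies
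\[
\bE,\bH\in C([0,\infty);L^2(\T)),\qquad\cE(t)=\cE_0\quad\text{for almost every }t>0 .
\]
\end{thm}

\begin{thm}\label{T2}
Under the same assumptions, fix $(\rho_0,\bu_0,\theta_0,\bH_0)$ and let $\sqrt\epsilon\,\bE_0^\epsilon\to0$ in $L^2$. Let $(\rho^\epsilon,\bu^\epsilon,\theta^\epsilon,\bE^\epsilon,\bH^\epsilon)$ be solutions with these data constructed in the proof of Theorem \ref{T1}. Then every sequence $\epsilon\to0$ has a subsequence along which, for all $T>0$ and $1\le r<2$,
\begin{gather*}
\rho^\epsilon\to\rho\ \text{ in }L^\gamma(D_T),\qquad\theta^\epsilon\to\theta\ \text{ in }L^4(D_T),\qquad\bH^\epsilon\to\bH\ \text{ in }L^r(D_T),\\
\bu^\epsilon\wk\bu\ \text{ in }L^2H^1,\qquad\bJ^\epsilon\wk\cu\bH\ \text{ in }L^2(D_T).
\end{gather*}
The limit $(\rho,\bu,\theta,\bH)$ is a global weak solution of the full compressible magnetohydrodynamic equations with data $(\rho_0,\bu_0,\theta_0,\bH_0)$.
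\end{thm}

\begin{rem}
No smallness, symmetry or regularity of the data is assumed, and $\bE_0^\epsilon$ need not be compatible with \eqref{mhd}. To our knowledge, Theorem \ref{T1} is the first global existence theorem for unrestricted three-dimensional data in which a Newtonian fluid is coupled to the Maxwell equations by Ohm's law \eqref{e4} with $\epsilon>0$.
\end{rem}

\begin{rem}
The radiation terms in \eqref{state} and the growth of $\kappa$ are the usual ones in the theory of weak solutions \cite{DF,FN}. Photons with a constant mean free path, which produce a heat conductivity of order $\theta^3$, also produce viscosities of order $\theta^4$; see \cite{Th,We}. This contribution is usually dropped. We keep it, because our argument rests on the relation $\mu\simeq(1+\theta)\kappa$. The assumption on $\sigma$ includes the linear resistivity $\sigma^{-1}\simeq1+\theta$.
\end{rem}

\begin{rem}
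The dependence of the coefficients on the temperature is essential in our proof. We do not treat constant coefficients, which is the case considered in \cite{JL}, and we do not settle the problem of Leray solutions for the incompressible system without temperature. In Theorem \ref{T2} we obtain the energy inequality (d) for the limit, but not equality.
\end{rem}

Let us describe the proof. The main step is to show that the electromagnetic field of a sequence of approximate solutions is compact in $C([0,T];L^2)$. The velocity acts in \eqref{e4} as an unbounded potential, which can amplify short waves along light rays. Our observation is that the temperature equation, divided by $(1+\theta)^4$, gives a trace inequality
\begin{equation}\label{idea}
\iint\phi^2\Big(|\D(\bu)|^2+\frac{|\bJ|^2}{\sigma(1+\theta)^4}\Big)\le C\iint|\nabla\phi|^2+\text{transport terms}
\end{equation}
for all test functions $\phi$. We use it twice. With $\phi$ moving along a curve of speed at most $\epsilon^{-1/2}$, it shows that each dyadic scale of $\bu$ has a bounded effect on the amplification. With $\phi$ a space-time potential of $|\D(\bu)|$, it shows that the current is exponentially small in $k$ on the set where the scales below $2^{-k}$ contribute more than $k$. Outside this set the field is amplified by at most $C\exp(Ck\sqrt\tau)$ in time $\tau$. For small $\tau$ the gain exceeds the loss, and compactness follows. For Theorem \ref{T2} we combine \eqref{idea} with a local equipartition between electric and magnetic energy.

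Several tools are classical. The derivation of \eqref{idea} is a form of Moser's logarithmic estimate \cite{Mo}. The passage from a trace inequality to exponential estimates is familiar in potential theory \cite{AH,MV}. A logarithmic bound for the velocity is also the basis of \cite{Ma}. The compactness of the density and the temperature is obtained by the methods of Lions and Feireisl \cite{Li,FNP,FN}. Those methods were applied to the full compressible magnetohydrodynamic equations in \cite{DF,HW,FGKS}, where the magnetic field solves a parabolic equation and its compactness is immediate.

\medskip
We end the introduction with some notation and known facts.

(1) We write $\|\cdot\|$ for the $L^2$ norm, in space or in space-time according to the context, and $\iint$ for the integral over $D_T$. The operator $\Delta^{-1}$ is set to zero on constants, and $\cR_{ij}=\p_i\p_j\Delta^{-1}$. We fix a Lipschitz function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The projection $\Pi_n$ onto the Fourier modes $|\xi|_\infty\le n$ satisfies
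\begin{equation}\label{proj}
\|\Pi_nf\|_{L^r}\le C_r\|f\|_{L^r},\qquad\|(I-\Pi_n)f\|_{L^r}\le C_rn^{-1}\|\nabla f\|_{L^r},\qquad1<r<\infty .
\end{equation}

(2) For $g\ge0$ and $r_l=2^{-l}$ put $a_l[g](x)=r_l^{-2}\int_{B(x,r_l)}g$. Let $f$ be a smooth function and $g=|\nabla f|$, or a smooth vector field and $g=|\D(f)|$. Then
\begin{equation}\label{pot}
|f(x)|\le C\|f\|_{H^1}+C\int_{B(x,1/2)}\frac{g(y)}{|x-y|^2}\dif y\le C\|f\|_{H^1}+C\sum_{l\ge1}a_l[g](x).
\end{equation}
Indeed, the gradient of the Green function is $O(|x|^{-2})$, and $\Delta f=2\dv\D(f)-\nabla\operatorname{tr}\D(f)$ for vector fields.

(3) We use three facts on weak convergence and transport.
\begin{itemize}
\item[(i)] If $f_k\to f$ almost everywhere, $g_k\wk g$ in $L^1$ and $f_kg_k$ is equi-integrable, then $f_kg_k\wk fg$ in $L^1$. This follows from Egorov's theorem.
\item[(ii)] If $f_k\wk f$ in $L^a(\T)$, $g_k\wk g$ in $L^b(\T)$, $a,b<\infty$ and $1/a+1/b=1/r<1$, then $f_k\cR_{ij}g_k-g_k\cR_{ij}f_k\wk f\cR_{ij}g-g\cR_{ij}f$ in $L^r$. This is a form of the div-curl lemma; see \cite{FNP}.
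\item[(iii)] If $0\le\rho\in C_w([0,T];L^\gamma)$ with $\gamma>2$ and $\bu\in L^2H^1$ solve \eqref{e1} in the sense of distributions, then $\rho$ is a renormalized solution \cite{DL,Li}. In particular,
\[
\int\rho\log\rho\,(t)=\int\rho\log\rho\,(0)-\int_0^t\!\!\int\rho\dv\bu .
\]
\end{itemize}

In Section \ref{S2} we construct smooth approximate solutions. In Section \ref{S3} we prove their compactness and Theorem \ref{T1}. Section \ref{S4} contains the proof of Theorem \ref{T2}.

\section{The approximate system and its global solvability}\label{S2}

For $\delta\in(0,1)$ we choose trigonometric polynomials $\rho_{0,\delta}>0$, $\theta_{0,\delta}>0$ and $\bu_{0,\delta}$, independent of $\epsilon$, such that as $\delta\to0$
\begin{gather*}
\rho_{0,\delta}\to\rho_0\ \text{ in }L^\gamma,\qquad\sqrt{\rho_{0,\delta}}\,\bu_{0,\delta}\to\sqrt{\rho_0}\,\bu_0\ \text{ in }L^2,\\
\theta_{0,\delta}\to\theta_0\ \text{ in }L^4,\qquad\rho_{0,\delta}\log\theta_{0,\delta}\to\rho_0\log\theta_0\ \text{ in }L^1,
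\end{gather*}
with norms bounded uniformly in $\delta$. For this it suffices to truncate $\bu_0$ and $\log\theta_0$ and then take Fej\'er means. Given two large integers $n,n'\ge1/\delta$, we look for $\rho>0$, $\theta>0$, $\bu=\Pi_n\bu$ and $(\bE,\bH)=\Pi_{n'}(\bE,\bH)$ solving
\begin{align}
&\p_t\rho+\dv\bm=0,\label{a1}\\
&\Pi_n\big[\p_t(\rho\bu)+\dv\M-\bJ\times\bH\big]=0,\label{a2}\\
&\p_t(\rho\theta+\theta^4)+\dv(\theta\bm+\theta^4\bu-\kappa\nabla\theta)+\big(\rho\theta+\tfrac13\theta^4\big)\dv\bu=Q,\label{a3}\\
&\epsilon\p_t\bE-\cu\bH+\Pi_{n'}\bJ=0,\qquad\p_t\bH+\cu\bE=0,\label{a4}
\end{align}
with data $(\rho_{0,\delta},\bu_{0,\delta},\theta_{0,\delta},\Pi_{n'}\bE_0,\Pi_{n'}\bH_0)$. Here $\bJ=\sigma(\theta)(\bE+\bu\times\bH)$, $(\dv\M)_i=\sum_j\p_j\M_{ij}$, and
\begin{gather*}
\bm=\rho\bu-\delta\nabla\rho,\qquad\M=\bu\otimes\bm+P\,\mathbf I_3-\Psi,\\
Q=\Psi:\nabla\bu+\sigma^{-1}|\bJ|^2+\delta\gamma\rho^{\gamma-2}|\nabla\rho|^2 .
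\end{gather*}
As in Brenner's model \cite{FV}, the same mass flux $\bm$ appears in all the balance laws. By \eqref{coef},
\begin{equation}\label{Qlow}
(1+\theta)^4|\D(\bu)|^2+(1+\theta)^m|\bJ|^2\le CQ .
\end{equation}

Let $h$ be a smooth function of $\theta>0$, and let $h_1'=h$, $h_2'=4\theta^3h$. Multiplying \eqref{a3} by $h$ and using \eqref{a1}, we find
\begin{multline}\label{ren}
\p_t(\rho h_1+h_2)+\dv(h_1\bm+h_2\bu-h\kappa\nabla\theta)\\
=hQ-h'\kappa|\nabla\theta|^2+\big[h_2-h\big(\rho\theta+\tfrac43\theta^4\big)\big]\dv\bu .
\end{multline}
Equation \eqref{a1} also gives
\begin{equation}\label{rlog}
\p_t(\rho\log\rho)+\dv(\rho\log\rho\,\bu)+\rho\dv\bu=\delta\Delta(\rho\log\rho)-\delta\rho^{-1}|\nabla\rho|^2 .
\end{equation}
Subtracting \eqref{rlog} from \eqref{ren} with $h=1/\theta$, we obtain the entropy equation
\begin{multline}\label{ent}
\p_t(\rho S)+\dv\Big(\rho S\bu-\frac{\kappa\nabla\theta}\theta\Big)=\frac Q\theta+\frac{\kappa|\nabla\theta|^2}{\theta^2}+\delta\frac{|\nabla\rho|^2}\rho\\
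+\delta\dv(\log\theta\,\nabla\rho)-\delta\Delta(\rho\log\rho).
\end{multline}

To rewrite \eqref{a4}, we set
\[
c=\epsilon^{-1/2},\qquad\bF=(\bF_1,\bF_2)=(\sqrt\epsilon\,\bE,\bH),\qquad\cL\bF=c(\cu\bF_2,-\cu\bF_1).
\]
The operator $\cL$ generates a unitary group on $L^2$, and
\begin{equation}\label{maxw}
\p_t\bF=\cL\bF+\Pi_{n'}(\cA\bF),\qquad\cA\bF=\big(-c\sigma(\theta)(c\bF_1+\bu\times\bF_2),0\big)=(-c\bJ,0).
\end{equation}
The matrix $\cA$ is a continuous function of $(\bu,\theta)$, and $|\cA|\le C_\epsilon(1+|\bu|)$.

\begin{lem}\label{Lb}
There are exponents $\alpha\in(1,2)$, $\beta\in(\frac\gamma{\gamma-1},\frac32)$ and $s>2$ such that every smooth solution of \eqref{a1}--\eqref{a4} on $[0,T]$ satisfies
\begin{gather}
\|\rho\|_{L^\infty L^\gamma}+\|\theta\|_{L^\infty L^4}+\|(\sqrt\rho\,\bu,\bF)\|_{L^\infty L^2}\le C,\label{b1}\\
\iint\big(Q+\delta|\nabla\rho|^2\big)+\|(\bu,\log\theta,\theta,\theta^{3/2})\|_{L^2H^1}\le C,\label{b2}\\
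\big\|\rho|\bu|^2+\rho\theta+\theta^4+(1+\theta)^4|\D(\bu)|\big\|_{L^\alpha L^\beta}+\|\rho\bu\|_{L^s(D_T)}\le C.\label{b3}
\end{gather}
The constant is independent of $\delta,n,n'$, is nondecreasing in $T$, and depends on $\epsilon$ only through an upper bound for $\|\sqrt\epsilon\,\bE_0\|$. Moreover $\cE$ is constant in time.
\end{lem}

\begin{proof}
We test \eqref{a1} with $\frac\gamma{\gamma-1}\rho^{\gamma-1}$, \eqref{a2} with $\bu$ and \eqref{a4} with $(\bE,\bH)$. Since $\bJ\cdot\bE=\sigma^{-1}|\bJ|^2+\bu\cdot(\bJ\times\bH)$, we get
\[
\frac\dif{\dif t}\int\Big(\frac12\rho|\bu|^2+\frac{\rho^\gamma}{\gamma-1}+\frac12|\bF|^2\Big)+\int Q=\int\Big(\rho\theta+\frac{\theta^4}3\Big)\dv\bu .
\]
Adding the integral of \eqref{a3} gives the conservation of $\cE$, and hence \eqref{b1}. By \eqref{Qlow},
\begin{equation}\label{work}
(\rho\theta+\theta^4)|\dv\bu|\le\tfrac12Q+C(\rho^2+\theta^4),
\end{equation}
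so the same identity bounds $\iint Q$.

By \eqref{b1}, $\int\rho S$ is bounded from above. Integrating \eqref{ent}, we therefore bound $\iint(\kappa\theta^{-2}|\nabla\theta|^2+\delta\rho^{-1}|\nabla\rho|^2)$ and $\sup_t\int\rho|\log\theta|$. The mass is bounded from below and $\rho$ is bounded in $L^\infty L^2$, so $\|f\|\le C\|\nabla f\|+C\int\rho|f|$. Together with $\|\nabla\bu\|^2\le2\|\D(\bu)\|^2$ and $\rho^{-1}+\rho^{\gamma-2}\ge1$, this proves \eqref{b2}.

Next we integrate \eqref{ren} with $h=(1+\theta)^{-\tau}$, $0<\tau<1$, and $h_1(0)=h_2(0)=0$. Since $0\le h_1\le\theta$ and $0\le h_2\le\theta^4$, \eqref{work} gives $\iint(1+\theta)^{2-\tau}|\nabla\theta|^2\le C_\tau$. Thus $\theta$ is bounded in $L^{4-\tau}L^{12-3\tau}$. Interpolating with \eqref{b1}, we see that for each $r<12$ it is bounded in $L^aL^r$ for some $a>4$.

Fix $\beta\in(\frac\gamma{\gamma-1},\frac32)$, which is possible because $\gamma>3$. Then $\theta^4$ and $(1+\theta)^4|\D(\bu)|\le C(1+\theta)^2Q^{1/2}$ are bounded in $L^\alpha L^\beta$ for some $\alpha>1$. Further, $\rho\theta$ is bounded in $L^\infty L^{12/7}$, $\rho|\bu|^2$ in $L^\infty L^1\cap L^1L^{3/2}$, and $\rho\bu$ in $L^\infty L^{2\gamma/(\gamma+1)}\cap L^2L^{6\gamma/(6+\gamma)}$. As $6\gamma/(6+\gamma)>2$, interpolation gives \eqref{b3}.
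\end{proof}

The next lemma concerns the Maxwell equations with bounded coefficients. Arguments of this kind appear in \cite{BMS,Y2}.

\begin{lem}\label{Lc}
Let $I=[t_0,t_1]$, and let $\Gamma$ be a bounded continuous matrix function. Consider the solutions of
\[
\p_t\bY=\cL\bY+\Pi(\Gamma(f)\bY),
\]
where $f$ ranges over a bounded subset of $L^2(I;H^1)$, $\bY(t_0)$ ranges over a precompact subset of $L^2$, and $\Pi$ is the identity or any of the $\Pi_n$. These solutions form a precompact subset of $C(I;L^2)$. Moreover $(I-\Pi_N)(\Gamma(f)\bY)\to0$ in $L^2(I\times\T)$ as $N\to\infty$, uniformly over the family.
\end{lem}

\begin{proof}
As $y\to0$, the differences $\Gamma(f)(t,x+y)-\Gamma(f)(t,x)$ tend to zero in measure, uniformly in $f$. Let $\bZ$ range over a precompact subset of $C(I;L^2)$. Then $|\bZ|^2$ is equi-integrable, so the functions $\Gamma(f)\bZ$ are equicontinuous in $L^2(I\times\T)$ under spatial translations. Hence $(I-\Pi_N)(\Gamma(f)\bZ)\to0$ uniformly. The integrals
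\[
\int_{t_0}^t\exp((t-t')\cL)\,\Pi(\Gamma(f)\bZ)(t')\,\dif t'
\]
thus have uniformly small Fourier tails in $C(I;L^2)$, and each of their Fourier coefficients is uniformly Lipschitz in $t$. So they form a precompact set. By induction, the Picard iterates of any fixed order form a precompact set. Since $\Gamma$ is bounded, the iterates converge uniformly over the family. This proves the first assertion, and the second follows with $\bZ=\bY$.
\end{proof}

\begin{prop}\label{Pa}
For all $\epsilon>0$ and $\delta\in(0,1)$ there are $n,n'\ge1/\delta$ and a global smooth solution of \eqref{a1}--\eqref{a4} with the following properties for every $T\le1/\delta$. First,
\begin{equation}\label{err1}
\|(I-\Pi_{n'})\bJ\|_{L^2(D_T)}\le\delta .
\end{equation}
Second, for $\varphi\in C_c^\infty(D_T)$ and $\Xi=\varphi\nabla\Delta^{-1}\rho$,
\begin{equation}\label{err2}
\Big|\iint\big\{\rho\bu\cdot\p_t\Xi+\M:\nabla\Xi+(\bJ\times\bH)\cdot\Xi\big\}\Big|\le C\sqrt\delta\,\|\varphi\|_{C^2},
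\end{equation}
with $C$ as in Lemma \ref{Lb}.
\end{prop}

\begin{proof}
For fixed $n,n'$, the system consists of a linear parabolic equation for $\rho$, a quasilinear parabolic equation for $\theta$, and ordinary differential equations for $(\bu,\bE,\bH)$. The mass matrix in \eqref{a2} is invertible as long as $\rho>0$. A local smooth solution is given by the usual fixed point argument, as in \cite[Chapter 3]{FN}.

To continue it, consider a bounded interval of existence. By \eqref{b2} and the equivalence of norms on the range of $\Pi_n$, $\dv\bu$ is bounded in $L^1L^\infty$. The maximum principle bounds $\rho$ and $1/\rho$, and then \eqref{b1} bounds $\bu$ in $L^\infty$. These bounds do not depend on $n'$. It follows that all spatial derivatives of $\rho,\bu,\bE,\bH$ are bounded, so that $0\le Q\le C(1+\theta)^4$ with $C$ depending on all the parameters. We write \eqref{a3} as
\[
(\rho+4\theta^3)\p_t\theta+(\bm+4\theta^3\bu)\cdot\nabla\theta-\dv(\kappa\nabla\theta)=Q-\big(\rho\theta+\tfrac43\theta^4\big)\dv\bu .
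\]
Thus $\p_t\theta\le C(1+\theta)$ at a spatial maximum and $\p_t\theta\ge-C\theta$ at a spatial minimum, which bounds $\theta$ and $1/\theta$. Now $\int_0^\theta\kappa$ solves a uniformly parabolic equation with bounded coefficients and bounded right-hand side. The Krylov--Safonov and Schauder estimates \cite{Lb} bound all higher norms, and the solution is global.

We choose $n$ next. Let $\|\varphi\|_{C^2}=1$. By \eqref{a2} we may replace $\Xi$ by $\Xi'=(I-\Pi_n)\Xi$ in \eqref{err2}. The part $-\delta\bu\otimes\nabla\rho$ of $\M$ contributes at most
\[
\|\bu\|_{L^2L^6}\,\|\delta\nabla\rho\|\,\|\nabla\Xi'\|_{L^\infty L^3}\le C\sqrt\delta .
\]
We claim that, for fixed $\delta$ and $T=1/\delta$, the other terms tend to zero as $n\to\infty$, uniformly in $\varphi$ and $n'$. Indeed, $\nabla\Xi$ is bounded in $L^\infty L^\gamma\cap L^2H^1$. By \eqref{proj} and interpolation, $\Xi'\to0$ in $L^aW^{1,r}$ for all $a<\infty$ and $r<\gamma$, and hence in $L^2L^\infty$. The force $\bJ\times\bH$ is bounded in $L^2L^1$. The rest of $\M$ is bounded in $L^\alpha L^\beta$ by \eqref{b3}, because the last term of $Q$ and \eqref{b1} bound $\rho^\gamma$ in $L^1L^3\cap L^\infty L^1\subset L^2L^{3/2}$. Finally, $\p_t\Xi$ is bounded in $L^2$, while $\rho\bu$ is bounded in $L^s\cap L^1W^{1,6/5}$, so that $(I-\Pi_n)(\rho\bu)\to0$ in $L^2$. This proves the claim. We fix $n$ so large that these terms are at most $\delta$.

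With $\delta$ and $n$ fixed, $\bu$ is bounded in $L^\infty(D_{1/\delta})$ independently of $n'$. Lemma \ref{Lc} therefore applies to \eqref{maxw} with $f=(\bu,\theta)$, and gives \eqref{err1} for large $n'$.
\end{proof}

From now on an \emph{approximate solution} is one given by Proposition \ref{Pa}. We fix $T$, assume $\delta\le1/T$, and write the index $\delta$ only when passing to the limit.

\section{Uniform estimates and proof of Theorem \ref{T1}}\label{S3}

Theorem \ref{T1} rests on two propositions, of which the first is the essential one.

\begin{prop}\label{P1}
Fix $\epsilon>0$. For every sequence $\delta\to0$, the fields $\bF_\delta$ form a precompact subset of $C([0,T];L^2)$.
\end{prop}

\begin{prop}\label{P2}
Consider approximate solutions along a sequence $\delta\to0$, where $\epsilon$ may vary and $\sqrt\epsilon\,\bE_0$ stays bounded in $L^2$. Suppose that $\bJ_\delta\wk\bJ$ and $\bH_\delta\wk\bH$ in $L^2(D_T)$, and that $\bJ_\delta\times\bH_\delta\to\bJ\times\bH$ in the sense of distributions. Then, along a subsequence,
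\begin{gather*}
\rho_\delta\to\rho\ \text{ in }L^\gamma(D_T),\qquad\theta_\delta\to\theta\ \text{ in }L^4(D_T)\text{ and almost everywhere},\\
\bu_\delta\wk\bu\ \text{ in }L^2H^1,\qquad\rho_\delta\bu_\delta\otimes\bu_\delta\wk\rho\bu\otimes\bu\ \text{ in }L^1(D_T).
\end{gather*}
The functions $\rho,\bu,\theta,\bJ$ have the regularity in {\rm(a)}. They satisfy \eqref{e1} and \eqref{e2} with the prescribed data, and the entropy inequality {\rm(c)}.
\end{prop}

\begin{proof}[Proof of Theorem \ref{T1}]
By Proposition \ref{P1} and a diagonal argument, there is a sequence $\delta\to0$ such that, for every $T$, $(\bE_\delta,\bH_\delta)$ converges in $C([0,T];L^2)$ and $\bJ_\delta$ converges weakly in $L^2(D_T)$. Hence Proposition \ref{P2} applies. We pass to the limit in \eqref{a4} by \eqref{err1}. Ohm's law is preserved because $\bu_\delta\times\bH_\delta\wk\bu\times\bH$ in $L^1$, while $\sigma(\theta_\delta)$ is bounded and converges almost everywhere. Every term of the energy density converges weakly in $L^1(D_T)$, and $\cE_\delta(t)=\cE_\delta(0)\to\cE_0$. Therefore $\cE(t)=\cE_0$ for almost every $t$.
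\end{proof}

We turn to the estimates behind Proposition \ref{P1}. From now on $h=(1+\theta)^{-4}$ and $h_1(0)=h_2(0)=0$, so that $0\le h_1\le\frac13$ and $0\le h_2\le4\theta$. We put
\[
\dif\nu=hQ\,\dif x\,\dif t\ \text{ on }D_T,\qquad R=1+\rho+\theta,\qquad p=\min\{\gamma,4\}>3 .
\]
By Lemma \ref{Lb}, $\nu(D_T)+\|R\|_{L^\infty L^p}\le C$. By \eqref{Qlow}, $|\D(\bu)|^2\le ChQ$.

\begin{lem}\label{Lt}
For every $\phi\in H^1(D_T)$ with $0\le\phi\le1$,
\begin{gather}
\int\phi^2\dif\nu\le C\iint\Big\{|\nabla\phi|^2+R\phi\big(|\p_t\phi|+|\bu||\nabla\phi|+R\phi\big)\Big\}+C\int R\phi^2(T)+C\delta,\label{trace}\\
\iint\phi^2|\bJ|^2\le C\Big(\int\phi^2\dif\nu\Big)^{m/4},\label{Jtrace}
\end{gather}
with $C$ as in Lemma \ref{Lb}. The second inequality holds for any measurable $0\le\phi\le1$.
\end{lem}

\begin{proof}
We multiply \eqref{ren} by $\phi^2$ and integrate. The term at $t=0$ has a good sign. Both $\rho h_1+h_2$ and the coefficient of $\dv\bu$ are bounded by $CR$. Hence
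\begin{multline*}
\iint\phi^2\big(hQ+|h'|\kappa|\nabla\theta|^2\big)\le C\int R\phi^2(T)+C\iint R\phi\big(|\p_t\phi|+|\bu||\nabla\phi|\big)\\
+C\iint\Big\{\big(h\kappa|\nabla\theta|+\delta|\nabla\rho|\big)\phi|\nabla\phi|+R\phi^2|\dv\bu|\Big\}.
\end{multline*}
We have $(h\kappa)^2\le C|h'|\kappa$ by \eqref{coef}, as well as $|\dv\bu|^2\le ChQ$ and $\|\delta\nabla\rho\|^2\le C\delta$. Young's inequality now gives \eqref{trace}. By \eqref{Qlow}, $|\bJ|^2\le C(hQ)^{m/4}Q^{1-m/4}$, so \eqref{Jtrace} follows from H\"older's inequality and \eqref{b2}.
\end{proof}

We call a Lipschitz curve $X:\R\to\T$ \emph{causal} if $|X'|\le c$. For $I=[t_0,t_1]$ and $V\ge0$ we set
\[
[V]_I=\sup_{X\text{ causal}}\int_IV(t,X(t))\,\dif t .
\]
Because of the finite speed of propagation, this quantity can replace the $L^1L^\infty$ norm in the energy estimate for the Maxwell equations.

\begin{lem}\label{Lw}
Let $V\ge0$ be continuous on $I\times\T$, and let $\bY\in C(I;L^2)$ solve $\p_t\bY=\cL\bY+\bZ$ with $\bZ\in L^1(I;L^2)$. Then
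\begin{equation}\label{w1}
\int_I\!\int V|\bY|^2\le[V]_I\Big(\|\bY(t_1)\|^2+2\int_I\!\int|\bY||\bZ|\Big).
\end{equation}
If in addition $\bY(t_0)=0$ and $|\bZ|\le V|\bY|+\sqrt Vf$, then
\begin{equation}\label{w2}
\sup_{t\in I}\|\bY(t)\|^2\le\exp(3[V]_I)\int_I\!\int f^2 .
\end{equation}
\end{lem}

\begin{proof}
Approximating $V$ uniformly from above, we may assume that it is Lipschitz. Let
\[
W(t,x)=\sup\Big\{\int_{t_0}^tV(t',X(t'))\,\dif t':\ X\text{ causal},\ X(t)=x\Big\},
\]
so that $0\le W\le[V]_I$. Translating the curves shows that $W$ is Lipschitz in $x$. It is also Lipschitz in $t$, since
\[
W(t,x)\le W(t+\tau,x)\le\sup_{|y-x|\le c\tau}W(t,y)+\tau\sup V .
\]
Prolonging a curve with a constant velocity $v$, $|v|\le c$, gives $\p_tW+v\cdot\nabla W\ge V$ at every point of differentiability. Hence $\p_tW-c|\nabla W|\ge V$ almost everywhere.

By mollification, $\p_t|\bY|^2+2c\dv(\bY_1\times\bY_2)=2\bY\cdot\bZ$ in the sense of distributions. Since $2|\bY_1\times\bY_2|\le|\bY|^2$, we obtain
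\begin{align*}
\frac\dif{\dif t}\int W|\bY|^2&\ge\int\big(V|\bY|^2-2W|\bY||\bZ|\big),\\
\frac\dif{\dif t}\int\exp(-3W)|\bY|^2&\le\int\exp(-3W)\big(2|\bY||\bZ|-3V|\bY|^2\big).
\end{align*}
The first inequality gives \eqref{w1}. Under the additional assumption, the right-hand side of the second is at most $\int f^2$, which gives \eqref{w2}.
\end{proof}

By \eqref{pot}, estimating $\bu$ along causal curves amounts to estimating the averages $a_l[|\D(\bu)|]$. We first treat each scale separately.

\begin{lem}\label{Ll}
Fix $\epsilon>0$ and let $g=|\D(\bu)|$. If $\delta\le2^{-k}$, then
\[
\big[a_l[g]\big]_I\le C|I|^{1/2}\qquad\text{for }1\le l\le k\text{ and }I\subset[0,T],
\]
with $C$ independent of $k,l,\delta$ and $I$.
\end{lem}

\begin{proof}
Let $X$ be causal. Put $B_l=B(X(t),r_l)$ and
\[
b_l(t)=r_l^{-1/2}\|g(t)\|_{L^2(B_l)},\qquad M_l=\|b_l\|_{L^2(0,T)} .
\]
Since $a_l[g](t,X(t))\le Cb_l(t)$, it suffices to bound $M_l$ for $l\le k$. Clearly $M_0+M_1\le C$. For $l\ge1$ we have
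\begin{equation}\label{uloc}
r_l^{-3/2}\|\bu(t)\|_{L^2(B_l)}\le C\|\bu(t)\|_{H^1}+C\sum_{i=0}^{l-1}b_i(t).
\end{equation}
To see this, split the integral in \eqref{pot} for $x\in B_l$. By Young's convolution inequality, the part over $B_{l-1}$ has $L^2(B_l)$ norm at most $Cr_l\|g\|_{L^2(B_{l-1})}$. For $i\le l-2$, the part over $B_i\setminus B_{i+1}$ is pointwise at most $Cb_i$.

Let $1\le l<k$, $r=r_l$ and $d=1-3/p>0$. H\"older's inequality gives
\[
\int_{B_l}R\le Cr^{2+d},\qquad\int_{B_l}R^2\le Cr^{1+2d},\qquad\int_{B_l}R|\bu|\le Cr^{1/2+d}\|\bu\|_{L^2(B_l)} .
\]
We apply \eqref{trace} with $\phi=\chi(|x-X(t)|/r_{l+1})$. This function equals $1$ on $B_{l+1}$, vanishes outside $B_l$, and satisfies $|\p_t\phi|+|\nabla\phi|\le C/r$. Dividing by $r$ and using \eqref{uloc} and $\delta\le r$, we find
\[
M_{l+1}^2\le C+Cr^d\int_0^Tr^{-3/2}\|\bu\|_{L^2(B_l)}\dif t\le C+C2^{-dl}\sum_{i<l}M_i .
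\]
As $l2^{-dl}$ is bounded, $M=\max_{l\le k}M_l$ satisfies $M^2\le C+CM$.
\end{proof}

The sum over the remaining scales is controlled by a space-time potential. On $\R\times\T$ let
\[
\nabla_c=(c^{-1}\p_t,\nabla),\qquad\Lambda=(-c^{-2}\p_t^2-\Delta)^{1/2},\qquad K_k=(2^k+\Lambda)^{-1},\quad k\ge0 .
\]
By Plancherel's theorem,
\begin{equation}\label{Kk}
\|\nabla_cK_kg\|^2+4^k\|K_kg\|^2\le\|g\|^2 .
\end{equation}
Moreover $K_k=\int_0^\infty\exp(-2^k\tau)\mathcal P_\tau\,\dif\tau$, where $\mathcal P_\tau=\exp(-\tau\Lambda)$ is the Poisson integral
\begin{equation}\label{pois}
\mathcal P_\tau g(t,x)=\frac3{4\pi^2}\int_{\R^4}\frac{\tau\,g(t',y)\,c\,\dif t'\dif y}{(\tau^2+c^2|t-t'|^2+|x-y|^2)^{5/2}} .
\end{equation}
In particular $K_k$ preserves positivity and maps bounded functions to continuous ones. Functions on $D_T$ are extended by zero before $K_k$ is applied.

\begin{lem}\label{Lh}
Let $g\ge0$ be bounded and measurable on $D_T$, and let $U=K_kg$. For all $z>0$ and $I\subset[0,T]$,
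\[
\Big[\mathbf 1_{\{U\le z\}}\sum_{l>k}a_l[g]\Big]_I\le Cz\big(|I|+2^{-k}/c\big),
\]
where $C$ is an absolute constant.
\end{lem}

\begin{proof}
Fix a causal curve $X$ and write $a_l(t)=a_l[g](t,X(t))$. Let $I_l(t)$ be the half-open interval of the grid $(r_l/c)\mathbb Z$ which contains $t$, and let $\bar a_l(t)$ be the mean of $a_l$ over $I_l(t)$. For $t'\in I_l(t)$ we have $B(X(t'),r_l)\subset B(X(t),2r_l)$. Hence \eqref{pois} gives $\bar a_l(t)\le Cr_l\mathcal P_\tau g(t,X(t))$ for $r_l\le\tau\le2r_l$. Integrating in $\tau$ and summing, we get
\begin{equation}\label{abar}
\sum_{l>k}\bar a_l(t)\le CU(t,X(t)).
\end{equation}

Let $G=\{t\in I:U(t,X(t))\le z\}$ and $G_l=\bigcup_{t\in G}I_l(t)$. The grids are nested, so $G\subset G_{l+1}\subset G_l$. If $t\in G_L$, there is $t'\in G$ with $I_l(t)=I_l(t')$ for all $l\le L$. Applying \eqref{abar} at $t'$ gives $\sum_{k<l\le L}\bar a_l(t)\le Cz$. Thus $\sum_{l>k}\mathbf 1_{G_l}\bar a_l\le Cz\mathbf 1_{G_{k+1}}$, and
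\[
\sum_{l>k}\int_Ga_l\le\sum_{l>k}\int_{G_l}a_l=\sum_{l>k}\int_{G_l}\bar a_l\le Cz|G_{k+1}|\le Cz\big(|I|+2^{-k}/c\big).\qedhere
\]
\end{proof}

It remains to show that little current flows where the potential is large.

\begin{lem}\label{Le}
Fix $\epsilon>0$. There are $\omega\in(0,1)$ and $C$ such that, for all $k\ge1$ and $\delta\le2^{-k}$, the function $U=K_k|\D(\bu)|$ satisfies
\[
\iint\mathbf 1_{\{U>k\}}|\bJ|^2\le C2^{-\omega k} .
\]
\end{lem}

\begin{proof}
Put $g=|\D(\bu)|$ and $O_z=\{U>z\}$ for $z\ge0$. The operator $\mathcal P_\tau$ is positive and preserves constants, so
\[
(I-\mathcal P_\tau)(U-z)_+\le\mathbf 1_{O_z}(I-\mathcal P_\tau)U .
\]
Both $U$ and $(U-z)_+$ belong to $H^1(\R\times\T)$. Dividing by $\tau$ and letting $\tau\to0$, we obtain Kato's inequality $\Lambda(U-z)_+\le\mathbf 1_{O_z}\Lambda U$. Hence $(2^k+\Lambda)(U-z)_+\le\mathbf 1_{O_z}g$, and so
\[
(U-z)_+\le\Phi:=K_k(\mathbf 1_{O_z}g).
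\]
For $L\ge1$ let $\phi=\min\{1,\Phi/L\}$. Then $\phi=1$ on $O_{z+L}$, and \eqref{Kk} gives
\[
\|\nabla_c\phi\|^2+4^k\|\phi\|^2\le L^{-2}\|\mathbf 1_{O_z}g\|^2\le CL^{-2}\nu(O_z)\le C .
\]
In particular $\sup_t\|\phi(t)\|^2\le2\|\phi\|\,\|\p_t\phi\|\le C2^{-k}$. Define $q\in(2,\infty)$ by $1/q=1/3-1/p$. Since $0\le\phi\le1$,
\[
\|R(1+|\bu|)\phi\|_{L^2(D_T)}\le\|R\|_{L^\infty L^p}\big\|1+|\bu|\big\|_{L^2L^6}\|\phi\|_{L^\infty L^q}\le C2^{-k/q} .
\]
Also $\int R\phi^2(T)\le C\|\phi(T)\|\le C2^{-k/2}$. Therefore \eqref{trace} yields
\[
\nu(O_{z+L})\le C_1L^{-2}\nu(O_z)+C2^{-k/q},
\]
with $C_1\ge1$ and $C$ independent of $z,k,\delta,L$. We take $L=\sqrt{2C_1}$ and iterate from $z=0$. This gives $\nu(O_k)\le C2^{-k/L}+C2^{-k/q}$, and \eqref{Jtrace} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
Let $I=[t_0,t_1]\subset[0,T]$ with $|I|\le1$, and suppose that $\{\bF_\delta(t_0)\}$ is precompact in $L^2$. For $k\ge1$ and $\delta\le2^{-k}$ put
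\[
U=K_k|\D(\bu)|,\qquad\chi_k=\chi(U/k)\,\chi(2^{-k}|\bu|).
\]
Let $\bF^k$ be the solution of
\[
\p_t\bF^k=\cL\bF^k+\chi_k\cA\bF^k,\qquad\bF^k(t_0)=\bF(t_0).
\]
For fixed $k$, the matrix $\chi_k\cA$ is a bounded continuous function of $(U,\bu,\theta)$, which is bounded in $L^2H^1$. By Lemma \ref{Lc}, $\{\bF^k_\delta\}_\delta$ is precompact in $C(I;L^2)$.

The difference $\bY=\bF-\bF^k$ vanishes at $t_0$ and solves $\p_t\bY=\cL\bY+\bZ$ with
\[
\bZ=\chi_k\cA\bY+(1-\chi_k)\cA\bF-(I-\Pi_{n'})\cA\bF .
\]
Recall that $\cA\bF=(-c\bJ,0)$, and observe that
\[
1-\chi_k\le\mathbf 1_{\{U>k\}}+2^{-k/2}\big(\chi(U/k)|\bu|\big)^{1/2} .
\]
Hence $|\bZ|\le V|\bY|+\sqrt Vf$, where
\[
V=C\big(1+\chi(U/k)|\bu|\big),\qquad f=\mathbf 1_{\{U>k\}}|\bJ|+2^{-k/2}|\bJ|+|(I-\Pi_{n'})\bJ| .
\]
We bound $|\bu|$ by \eqref{pot}, and use Lemma \ref{Ll} for $l\le k$ and Lemma \ref{Lh} with $z=2k$ for $l>k$. This gives $[V]_I\le C_2(1+k|I|^{1/2})$. Lemma \ref{Le} and \eqref{err1} give $\|f\|^2\le C2^{-\omega k}$. By \eqref{w2},
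\[
\sup_{t\in I}\|(\bF-\bF^k)(t)\|^2\le C\exp\big(3C_2k|I|^{1/2}\big)2^{-\omega k}\le C2^{-\omega k/2},
\]
provided that $6C_2|I|^{1/2}\le\omega\log2$. This condition does not involve $t_0$, $k$ or $\delta$.

Thus, for every $k$, all but finitely many $\bF_\delta$ lie within $C2^{-\omega k/4}$ of a precompact set. Hence $\{\bF_\delta\}$ is precompact in $C(I;L^2)$. The initial values $\bF_\delta(0)$ converge in $L^2$, and finitely many such intervals cover $[0,T]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
We pass to subsequences freely and denote weak limits by a bar. Since $\bJ_\delta\times\bH_\delta$ is bounded in $L^2L^1$, it converges against every continuous function on $[0,T]\times\T$.

\emph{Step 1: the convective terms.} Let $\bu_\delta\wk\bu$ and $\theta_\delta\wk\theta$ in $L^2H^1$. By \eqref{a1} and Lemma \ref{Lb}, $\p_t\rho_\delta$ is bounded in $L^2H^{-1}$. So $\rho_\delta\to\rho$ in $C_w([0,T];L^\gamma)$, and hence in $C([0,T];H^{-1})$. It follows that $\rho_\delta\bu_\delta\wk\rho\bu$ and $\rho_\delta\theta_\delta\wk\rho\theta$, and that \eqref{e1} holds. As $\gamma>3$, we also have
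\[
\bv_\delta:=\nabla\Delta^{-1}\rho_\delta\to\bv:=\nabla\Delta^{-1}\rho\quad\text{uniformly on }[0,T]\times\T .
\]
By \eqref{a2}, the time derivative of each Fourier coefficient of $\rho_\delta\bu_\delta$ is bounded in $L^\alpha(0,T)$, up to a term which tends to zero in $L^1(0,T)$. Thus $\rho_\delta\bu_\delta\to\rho\bu$ in $C_w([0,T];L^{2\gamma/(\gamma+1)})$, and so in $C([0,T];H^{-1})$. Consequently $\rho_\delta\bu_\delta\otimes\bu_\delta\wk\rho\bu\otimes\bu$.

\emph{Step 2: the temperature.} The function $Z_\delta=\rho_\delta h_1(\theta_\delta)+h_2(\theta_\delta)$ is bounded in $L^\infty L^2$. By \eqref{ren}, its time derivative is bounded in $L^1H^{-3}$. By the Aubin--Lions--Simon lemma \cite{Si} it is precompact in $L^2H^{-1}$, so $\iint Z_\delta(\theta_\delta-\theta)\to0$. Step 1 gives $\rho_\delta(\theta_\delta-\theta)\wk0$ in $L^{12/7}$. Therefore
\[
\iint\Big\{\rho_\delta\big(h_1(\theta_\delta)-h_1(\theta)\big)+h_2(\theta_\delta)-h_2(\theta)\Big\}(\theta_\delta-\theta)\to0 .
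\]
Since $h_1$ and $h_2$ are strictly increasing, $\theta_\delta\to\theta$ almost everywhere. The bound on $\log\theta_\delta$ gives $\theta>0$. By \eqref{b3}, $\theta_\delta^4\to\theta^4$ in $L^1L^{\gamma/(\gamma-1)}$. By fact (i), $\Psi_\delta\wk\Psi$, the viscous stress of $(\theta,\bu)$.

\emph{Step 3: the effective viscous flux.} We have $\p_t\bv_\delta=-\cR\bm_\delta$, and the terms containing $\delta\nabla\rho_\delta$ are $O(\sqrt\delta)$. So \eqref{err2} reads, with the index $\delta$ omitted,
\begin{multline}\label{flux}
\iint\varphi\big(P\dv\bv-\Psi:\nabla\bv\big)=\iint\varphi\,\bu\cdot\mathbf C\\
-\iint\big(\rho\bu\,\p_t\varphi+\M\nabla\varphi+\varphi\,\bJ\times\bH\big)\cdot\bv+o(1),
\end{multline}
where $\mathbf C_i=\sum_j\big(\rho\cR_{ij}(\rho u_j)-\rho u_j\cR_{ij}\rho\big)$. The field $\mathbf C_\delta$ is bounded in $L^2L^r$ with $1/r=2/\gamma+1/6$, so $r>6/5$. By \eqref{b3} and the choice of $\beta$, the product $(1+\theta_\delta)^4|\D(\bu_\delta)||\nabla\bv_\delta|$ is bounded in $L^a(D_T)$ for some $a>1$.

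Note that $\dv\bv_\delta$ is $\rho_\delta$ minus its mean. Taking $\varphi=\varphi(t)\ge0$ in \eqref{flux}, we find that $\rho_\delta$ is bounded in $L^{\gamma+1}_{\rm loc}(D_T)$. With \eqref{b1}, this makes $\rho_\delta^\gamma$ equi-integrable on $D_T$. Hence $P_\delta\wk\overline P$ in $L^1$, and \eqref{e2} holds with $\overline P$ in place of $P$.

The function $\varphi\bv$ is continuous, with $\p_t(\varphi\bv)\in L^2$ and $\nabla(\varphi\bv)\in L^{\gamma+1}\cap L^\infty L^\gamma$. By mollification it is an admissible test function in the limit equation. So the limit satisfies \eqref{flux} with $\overline P$ in place of $P$, with $\bm=\rho\bu$, and without the error term.

By Step 1 and fact (ii), $\mathbf C_\delta(t)\wk\mathbf C(t)$ in $L^{2\gamma/(\gamma+3)}$ for every $t$, with a uniform bound. So each Fourier coefficient converges in $L^2(0,T)$. Since $L^r$ embeds compactly in $H^{-1}$, we get $\mathbf C_\delta\to\mathbf C$ in $L^2H^{-1}$. The right-hand side of \eqref{flux} therefore converges to the corresponding expression for the limit. On the left-hand side we use the symmetry of $\nabla\bv$ to write
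\[
\Psi:\nabla\bv=(2\mu+\lambda)\dv\bu\,\dv\bv+2\mu\dv\big((\bv\cdot\nabla)\bu-\bv\dv\bu\big).
\]
The last divergence equals $\D(\bu):\nabla\bv-\dv\bu\,\dv\bv$. It is bounded in $L^{6/5}$, and it passes to the weak limit because $\bv_\delta$ converges uniformly. Applying fact (i) to the coefficients, we arrive at
\begin{equation}\label{evf}
\lim_{\delta\to0}\iint\varphi P_\delta(\rho_\delta-\rho)=\iint\varphi\,(2\mu+\lambda)(\theta)\big(\overline{\rho\dv\bu}-\rho\dv\bu\big).
\end{equation}

\emph{Step 4: the density.} Since $P$ is increasing in $\rho$,
\[
P_\delta(\rho_\delta-\rho)\ge\big(\rho^\gamma+\rho\theta_\delta+\tfrac13\theta_\delta^4\big)(\rho_\delta-\rho).
\]
The right-hand side tends to zero in the sense of distributions by Steps 2 and 3. As $2\mu+\lambda>0$, \eqref{evf} gives $\overline{\rho\dv\bu}\ge\rho\dv\bu$. Integrating \eqref{rlog} and comparing with fact (iii), we obtain
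\[
\limsup_{\delta\to0}\int\rho_\delta\log\rho_\delta\,(t)\le\int\rho\log\rho\,(t).
\]
By strict convexity $\rho_\delta\to\rho$ in $L^1(D_T)$. By equi-integrability the convergence holds in $L^\gamma(D_T)$. Thus $\overline P=P(\rho,\theta)$, and \eqref{e2} holds.

\emph{Step 5: the entropy.} We pass to the limit in \eqref{ent}. Its last two terms vanish in the limit by \eqref{b1} and \eqref{b2}. We have $\log\theta_\delta\to\log\theta$ in $L^a(D_T)$ for all $a<2$, while $\rho_\delta\bu_\delta$ converges weakly in $L^s$ with $s>2$. Also $\rho_\delta\log\rho_\delta$ and $\theta_\delta^3$ converge strongly in $L^2L^{6/5}$. Hence $\rho_\delta S_\delta$ and $\rho_\delta S_\delta\bu_\delta$ converge weakly in $L^1$ to $\rho S$ and $\rho S\bu$. The flux $\kappa(\theta_\delta)\nabla\log\theta_\delta$ is bounded in $L^2L^{8/7}$ and converges by fact (i).

The entropy production in (c) and the dissipation in (a) are nonnegative quadratic forms in $(\nabla\bu_\delta,\bJ_\delta,\nabla\theta_\delta)$ whose coefficients converge almost everywhere. By Egorov's theorem their integrals are lower semicontinuous. The initial entropy densities converge in $L^1$. This proves (c) and the remaining part of (a).
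\end{proof}

\section{The zero dielectric constant limit and proof of Theorem \ref{T2}}\label{S4}

The constants in Proposition \ref{P1} depend on $\epsilon$, but those in Lemmas \ref{Lb}, \ref{Lt}, \ref{Lw} and \ref{Lh} do not. These four lemmas are enough to identify the Lorentz force as $\epsilon\to0$.

\begin{prop}\label{P3}
Consider approximate solutions along a sequence $(\epsilon,\delta)\to(0,0)$, with data as in Theorem \ref{T2}. Along a subsequence, $\bH_\delta\to\bH$ in $L^r(D_T)$ for $r<2$, $\bJ_\delta\wk\cu\bH$ in $L^2(D_T)$, and $\bJ_\delta\times\bH_\delta\to\cu\bH\times\bH$ in the sense of distributions.
\end{prop}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\epsilon_k\to0$. The solution with parameter $\epsilon_k$ is a limit of approximate solutions. We choose one of them, with $\delta_k\le1/k$, so close to it that the differences of $\rho$, $\theta$, $\bH$ have norm at most $1/k$ in $L^\gamma(D_k)$, $L^4(D_k)$, $L^2(D_k)$ respectively. We also require the differences of $\bu$ and $\bJ$ to be at most $1/k$ against the first $k$ members of a fixed countable family of test functions which is dense in $L^2((0,\infty)\times\T)$. In view of the uniform bounds, it suffices to prove the theorem for these approximate solutions.

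Propositions \ref{P3} and \ref{P2}, with a diagonal argument in $T$, give the stated convergences. They also give (a), (c), \eqref{e1} and \eqref{e2} with $\bJ=\cu\bH$. By \eqref{coef} and Lemma \ref{Lb}, $\sigma(\theta_\delta)^{-1}\bJ_\delta$ is bounded in $L^2L^{8/7}$. Also $\bH_\delta\to\bH$ in $L^2L^{6/5}$. Hence
\[
\bE_\delta=\sigma(\theta_\delta)^{-1}\bJ_\delta-\bu_\delta\times\bH_\delta\wk\sigma(\theta)^{-1}\cu\bH-\bu\times\bH,
\]
and the second equation of \eqref{a4} yields \eqref{mhd}. Finally, (d) follows from the conservation of $\cE_\delta$, the weak lower semicontinuity of the magnetic energy, and $\sqrt\epsilon\,\bE_0^\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}]
We may assume that $\bH_\delta\wk\bH$ and $\bJ_\delta\wk\bJ$ in $L^2$. Since $\epsilon\bE_\delta\to0$ in $L^2$, \eqref{a4} and \eqref{err1} give $\bJ=\cu\bH$. By Ohm's law and Lemma \ref{Lb}, $\bE_\delta$ is bounded in $L^2L^{8/7}$. Hence $\Pi_N\bH_\delta\to\Pi_N\bH$ uniformly for each $N$. We now omit the index $\delta$ and put $\bH^N=(I-\Pi_N)\bH$. It suffices to show that, for every $\eta\in C_c^\infty(0,T)$ with $0\le\eta\le1$,
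\begin{equation}\label{goal}
\limsup\iint\eta\,(1+|\bJ|)\,|\bH^N|\le CN^{-1/2} .
\end{equation}
Recall that $c=\epsilon^{-1/2}\to\infty$. The constants below do not depend on $c$, $\delta$ or $N$.

\emph{Step 1: a cut-off function.} Let
\[
w=(1+|\bu|^2)^{1/2}+(1+\theta)^{3/2},\qquad g=|\nabla w|,\qquad U=K_0g .
\]
By \eqref{b2}, $w$ is bounded in $L^2H^1$. Equip $H^1(\R\times\T)$ with the norm $\|f\|_*^2=\|f\|^2+\|\nabla_cf\|^2$. Let $\Theta$ be the element of least norm in the closed convex set $\{f\ge U\}$. Then $\Theta\ge U\ge0$, and $\|\Theta\|_*\le\|U\|_*\le C$ by \eqref{Kk}. By minimality, the scalar product of $\Theta$ with any nonnegative element of $H^1$ is nonnegative. Applying this to $f^2/(1+\Theta)$, with $f$ smooth and compactly supported, and using Young's inequality, we get the Hardy inequality
\begin{equation}\label{hardy}
\|f\,\nabla_c\log(1+\Theta)\|\le2\|f\|_* .
\end{equation}
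Define
\[
\phi=\min\Big\{1,\Big(\frac{12\log(1+\Theta)}{\log c}-8\Big)_+\Big\},\qquad\psi=1-\phi .
\]
Then $\phi=0$ where $1+\Theta\le c^{2/3}$, and $\psi=0$ where $1+\Theta\ge c^{3/4}$. Hence $\|\phi\|_*\le Cc^{-2/3}$ for large $c$. It follows that
\[
\|\p_t\phi\|\le Cc^{1/3},\qquad\|R\phi\|_{L^2(D_T)}\le C\|\phi\|_{L^2L^6}\le Cc^{-2/3},\qquad\|\phi(T)\|^2\le Cc^{-1/3} .
\]
Since $R\bu$ is bounded in $L^2(D_T)$, the right-hand side of \eqref{trace} tends to zero. By \eqref{Jtrace},
\begin{equation}\label{bad}
\|\phi\,(1+|\bJ|)\|_{L^2(D_T)}\to0 .
\end{equation}

\emph{Step 2: the electric energy.} The function $V=\chi(c^{-3/4}U)\sum_{l\ge1}a_l[g]$ is continuous on $[0,T]\times\T$. By Lemma \ref{Lh}, $[V]_I\le Cc^{-1/4}$ whenever $|I|\le1/c$. We divide $[0,T]$ into at most $cT+1$ such intervals and apply \eqref{w1} to \eqref{maxw} on each. Summing, we obtain
\[
\iint V|\bF|^2\le Cc^{-1/4}\Big(c+c\iint|\bF||\Pi_{n'}\bJ|\Big)\le Cc^{3/4} .
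\]
Where $\psi\ne0$ we have $U\le c^{3/4}$, so \eqref{pot} gives $\psi w\le C\|w(t)\|_{H^1}+CV$. Hence $\iint\psi w|\bF|^2\le Cc^{3/4}$. On the other hand, Ohm's law and \eqref{coef} give
\[
|\bF_1|=c^{-1}\big|\sigma^{-1}\bJ-\bu\times\bH\big|\le Cc^{-1}w\big(Q^{1/2}+|\bH|\big).
\]
We use the first of these bounds where $w>c^{7/8}$ and the second where $w\le c^{7/8}$. This gives
\begin{equation}\label{elec}
\iint\psi|\bF_1|^2\le Cc^{-1/8}+Cc^{-1/4}\to0 .
\end{equation}

\emph{Step 3: the magnetic energy.} Let $\bA=-\Delta^{-1}\cu\bH^N$. Then $\cu\bA=\bH^N$ and $\|\bA(t)\|\le C/N$. Since $c^{-1}\p_t\bH=-\cu\bF_1$, we also have $\|\eta\bA\|_*\le C_\eta$. We test the equation $\cu\bH=\Pi_{n'}\bJ+c^{-1}\p_t\bF_1$ with $\psi\eta\bA$ and obtain
\begin{multline*}
\iint\eta\psi\,\bH\cdot\bH^N=\iint\eta\psi\,\Pi_{n'}\bJ\cdot\bA-\iint\psi\,\bF_1\cdot c^{-1}\p_t(\eta\bA)\\
-\iint\eta\Big\{c^{-1}\p_t\psi\;\bF_1\cdot\bA+\bH\cdot(\nabla\psi\times\bA)\Big\}.
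\end{multline*}
The first term on the right is at most $C/N$. The second tends to zero by \eqref{elec}. The third is at most $C_\eta/\log c$, by \eqref{hardy} applied to the components of $\eta\bA$.

By orthogonality, $\iint\eta\psi\,\Pi_N\bH\cdot\bH^N=-\iint\eta\phi\,\Pi_N\bH\cdot\bH^N$. This tends to zero, because $\Pi_N\bH$ is bounded for fixed $N$ and $\|\phi\|\to0$. Therefore
\[
\limsup\iint\eta\psi|\bH^N|^2\le C/N .
\]
Writing $1=\psi+\phi$ in \eqref{goal}, and using this bound, \eqref{bad} and the Cauchy--Schwarz inequality, we obtain \eqref{goal}.
\end{proof}

\end{document}
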